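\documentclass{amsart}

\usepackage{amsmath, amssymb, mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Lf}{\mathscr{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
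\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\corank}{corank}

\title[Structure of fine Selmer groups over function fields]
{The structure of fine Selmer groups over $p$-adic Lie extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the characteristic ideal of the dual fine Selmer group of an abelian variety over the unramified $\Z_p$-extension of a function field of characteristic $p$, without the \'etaleness hypothesis of Ghosh--Ray--Suzuki. For every $p$-adic Lie extension containing this one, we decide whether the dual fine Selmer group is finitely generated and compute its invariants. As a consequence, the analogue of Conjecture B of Coates--Sujatha holds for an abelian variety exactly when its separable $p$-primary torsion is finite. Over other $\Z_p$-extensions we show that the dual fine Selmer group can have positive rank, even when there is no isotrivial factor.
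\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Conjecture A of Coates--Sujatha \cite{CS05} predicts that the fine Selmer group of an elliptic curve over the cyclotomic $\Z_p$-extension of a number field is of cofinite type over $\Z_p$. Their Conjecture B predicts that its dual is pseudo-null over larger $p$-adic Lie extensions. In characteristic $p$, the analogue of Conjecture A is due to Ghosh--Jha--Shekhar \cite{GJS22} for ordinary elliptic curves and to Ghosh--Ray--Suzuki \cite{GRS24} for all abelian varieties, provided that the fine local condition is imposed at enough places. We will replace this theorem by exact formulas, settle the analogue of Conjecture B, and show that the theorem does not extend to arbitrary $\Z_p$-extensions.

Let $K$ be the function field of a proper smooth geometrically connected curve $X$ over a finite field $k$ of characteristic $p$. Write $k_\infty$ for the $\Z_p$-extension of $k$, and put $K_\infty = K k_\infty$ and $\Gamma = \Gal(K_\infty/K)$. Let $A$ be an abelian variety over $K$. Throughout, $S$ is a \emph{non-empty} finite set of places containing the places of bad reduction, $U = X \setminus S$, and $\mathcal{A}/U$ is the abelian scheme extending $A$. For a finite separable extension $L/K$, put
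\[
 R^S(A/L) = \Ker\Bigl( H^1(L, A[p^\infty]) \to
 \prod_{w \mid S} H^1(L_w, A[p^\infty]) \times \prod_{w \nmid S} H^1(L_w, A) \Bigr),
\]
using fppf cohomology. For infinite $L$, take the direct limit. We write $\vee$ for the Pontryagin dual and $\Lambda(G)$ for $\Z_p[[G]]$.

Put $M = A(K^{\sep})[p^\infty]$ and $V = T_p M \otimes \Q_p$. Let $\mathcal{A}[p^n]^\natural$ be the schematic closure of $M[p^n]$ in $\mathcal{A}$, and let $\Sigma$ be the finite set of points of $U$ at which $\mathcal{A}[p]^\natural$ is not \'etale. The main theorem of \cite{GRS24} says that if $\Sigma = \emptyset$, then $R^S(A/K_\infty)$ is of cofinite type and does not change when $S$ is enlarged.

For $v \in U$, let $\omega_v$ be the module of invariant differentials of $\mathcal{A}[p^n]^\natural$ over the completed local ring $\Order_v$, for large $n$. We will see that it is finite, independent of $n$, and non-zero exactly when $v \in \Sigma$. Define
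\begin{gather*}
 \mu^S(A) = \sum_{v \in \Sigma} \log_p \# \omega_v, \\
 \Lf_A(T) = \det\bigl(1 - T\phi \mid V^{\Gal(K^{\sep}/K\kbar)}\bigr)
 \prod_{v \in X} \det\bigl(1 - T^{\deg v} \phi_v \mid V^{I_v}\bigr)^{-1}.
\end{gather*}
Here $\phi$ and $\phi_v$ are geometric Frobenius elements and $I_v$ is the inertia group. Let $\gamma \in \Gamma$ be the arithmetic Frobenius.

\begin{theorem}\label{t:unr}
The series $\Lf_A(T)$ converges on the closed unit disc. The $\Lambda(\Gamma)$-module $R^S(A/K_\infty)^\vee$ is finitely generated and torsion, its $\mu$-invariant is $\mu^S(A)$, and its characteristic ideal is generated by
\[
 p^{\mu^S(A)} \Lf_A(\gamma^{-1}).
\]
In particular, $R^S(A/K_\infty)$ is of cofinite type if and only if $\Sigma = \emptyset$.
\end{theorem}

Thus the $\lambda$-invariant of this module is independent of $S$. We denote it by $\lambda(A)$.

Next let $L/K$ be any $p$-adic Lie extension containing $K_\infty$, possibly ramified at infinitely many places. Put $G = \Gal(L/K)$ and $H = \Gal(L/K_\infty)$. Choose a torsion-free pro-$p$ open subgroup $G' \subset G$. We call a finitely generated $\Lambda(G)$-module torsion or pseudo-null if it is so over $\Lambda(G')$, and we define its $\mu$-invariant to be that over $\Lambda(G')$ divided by $[G:G']$. These notions do not depend on $G'$. For a separable extension $F$ of $K$, put $r(F) = \corank_{\Z_p} A(F)[p^\infty]$.

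\begin{theorem}\label{t:lie}
Write $\mathcal{R} = R^S(A/L)^\vee$.
\begin{enumerate}
\item $\mathcal{R}$ is finitely generated over $\Lambda(G)$ if and only if the following two conditions hold.
 \begin{enumerate}
 \item[(a)] Every place of $\Sigma$ has finite inertia group in $G$.
 \item[(b)] Only finitely many places $v$ of $K$ have both infinite inertia group in $G$ and $A(L_w)[p] \ne 0$ for $w \mid v$.
 \end{enumerate}
\item If they hold, then $\mathcal{R}$ is torsion, its $\mu$-invariant is $\mu^S(A)$, and $\mathcal{R}/\mathcal{R}[p^\infty]$ is finitely generated over $\Lambda(H)$.
\item If moreover $G$ is torsion-free pro-$p$ and $H \ne 1$, then the $\Lambda(H)$-rank of $\mathcal{R}/\mathcal{R}[p^\infty]$ is
\begin{equation}\label{e:rank}
 \lambda(A) - r(K_\infty) + \sum_u r(K_{\infty,u}),
\end{equation}
where $u$ runs over the places of $K_\infty$ ramified in $L$. The module $\mathcal{R}$ is pseudo-null if and only if $\Sigma = \emptyset$ and \eqref{e:rank} is zero.
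\end{enumerate}
\end{theorem}

For general $G$, one applies (3) over the fixed field of $G'$. In \cite[Theorem 7.2]{GRS24}, the module $\mathcal{R}$ is shown to be finitely generated and torsion with $\mu = 0$ when $\Sigma = \emptyset$, the ramification set is finite, and $G$ is torsion-free pro-$p$.

\begin{corollary}\label{c:B}
If $\Sigma = \emptyset$, the following are equivalent.
\begin{enumerate}
\item $A(K^{\sep})[p^\infty]$ is finite.
\item $R^S(A/L)^\vee$ is pseudo-null for every $p$-adic Lie extension $L \supset K_\infty$ of $K$ ramified at finitely many places.
\item The same holds for all such $L$ with $G \cong \Z_p^2$.
\end{enumerate}
\end{corollary}

The implication from (1) to (2) is essentially \cite[Remark 7.3]{GRS24}, and other cases of pseudo-nullity are proved in \cite{GJS22, Gho23}. The converse shows that the analogue of Conjecture B fails for every abelian variety with infinite separable $p$-primary torsion.

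It remains to ask whether the hypothesis $L \supset K_\infty$ can be dropped. Over number fields, the dual fine Selmer group is expected to be torsion over every $\Z_p$-extension. This is a form of the weak Leopoldt conjecture; see \cite{Lim21}. Its analogue in characteristic $p$ is false.

\begin{theorem}\label{t:wl}\mbox{}
\begin{enumerate}
\item Suppose that $A \times_K \overline{K}$ has an isogeny factor of positive $p$-rank defined over $\kbar$. Then there are a finite separable extension $K'/K$ and a $\Z_p$-extension $L/K'$, ramified at finitely many places, such that $R^S(A/L)^\vee$ has positive rank over $\Lambda(\Gal(L/K'))$ for every $S$.
\item For every $p$, the same conclusion holds for some abelian variety of dimension $6$, over some function field of characteristic $p$, that has no non-zero isotrivial isogeny factor.
\end{enumerate}
\end{theorem}

If $M$ is finite, then $R^S(A/L)$ is killed by a power of $p$ for every separable $L$ (Proposition \ref{p:sep}). This applies to abelian varieties of $p$-rank zero and to non-isotrivial elliptic curves (see \cite[Section 1]{GRS24}). So Theorem \ref{t:wl} (1) is optimal for isotrivial abelian varieties and for elliptic curves. We do not know whether its conclusion holds for every $A$ with $M$ infinite. In particular, we do not know this for the example of Helm \cite{Hel22}.

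Theorems \ref{t:unr} and \ref{t:lie} come from an exact sequence that splits $R^S(A/L)$ into an \'etale part and local terms at $\Sigma$. For Theorem \ref{t:wl}, we use the reduction of a Shimura curve at a prime above $p$. A family of Hilbert modular forms with complex multiplication contributes Frobenius eigenvalues $ab^j$ to its cohomology, where $j$ measures the weight. After an unramified twist that removes $b$, the fixed eigenvalue $a$ occurs in a whole $p$-adic family. We arrange that $a$ matches the abelian variety.

Some of the ingredients have a history. The reduction to separable torsion is taken from \cite{GRS24}, and the possibility of expressing $\mu$ by invariant differentials is pointed out for elliptic curves in \cite[Example 6.1]{GRS24}. For constant ordinary $A$, the characteristic ideal of the \'etale part of the Selmer group is computed by Lai--Longhi--Tan--Trihan \cite{LLTT16} using Crew's theorem \cite{Cre87}. Ghosh--Ray \cite{GR24} study characteristic ideals of fine Mordell--Weil groups, and Tan \cite{Tan14} studies finite generation for full Selmer groups. Formula \eqref{e:rank} is of Deuring--Shafarevich--Kida type. Hachimori--Sharifi \cite{HS05} used a formula of this type to disprove pseudo-nullity for class groups. The relation between Igusa towers and ordinary modular forms, which lies behind Section \ref{s:shim}, is that of Mazur--Wiles \cite{MW83}. The use of a definite signature to produce an \'etale factor of $A[p^\infty]$ follows Helm \cite{Hel22}.

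For an infinite extension $L$, the field $L_w$ means the union of the completions of the finite subextensions. For a Galois module $D$ and a field $F$, we write $D(F)$ for $H^0(F, D)$.

\section{Separable torsion at a place of good reduction}\label{s:local}

Fix a place $v$ of good reduction, and write $\mathcal{A}$ for the abelian scheme over $\Order_v$. Since $K_v/K$ is separable, we have $M = A(K_v^{\sep})[p^\infty]$. Let $\widehat{A} \subset A(K_v^{\sep})$ be the kernel of reduction and put $N = M \cap \widehat{A}$.

\begin{proposition}\label{p:finite}
The group $N$ is finite. In particular, $M(K_v)$ is finite.
\end{proposition}

\begin{proof}
We follow the proof of \cite[Proposition 12]{Tat67}. Let $D$ be the maximal divisible subgroup of $N$, and let $\mathcal{D}_n$ be the closure of $D[p^n]$ in $\mathcal{A}$. This is a connected finite flat group scheme. Multiplication by $p$ gives morphisms $\mathcal{D}_{n+2}/\mathcal{D}_{n+1} \to \mathcal{D}_{n+1}/\mathcal{D}_n$ that are isomorphisms over $K_v$. The affine algebras of these quotients therefore form an increasing chain of orders in a finite \'etale $K_v$-algebra. The chain is constant from some index $i$ on, so $(\mathcal{D}_{i+n}/\mathcal{D}_i)_n$ is a $p$-divisible group over $\Order_v$. Its generic fiber is \'etale, so it has dimension zero and is \'etale. It is also connected, hence zero. Thus $D = 0$, and $N$ is finite because it is of cofinite type. Finally, $M(K_v)/N(K_v)$ embeds in the finite group $\mathcal{A}(k(v))$.
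\end{proof}

Let $\mathcal{N}$ be the closure of $N$ in $\mathcal{A}$. The identity component of $\mathcal{A}[p^n]^\natural$ over $\Order_v$ is the closure of $N[p^n]$, which is $\mathcal{N}$ for large $n$. So $\omega_v$ is the module of invariant differentials of $\mathcal{N}$. It is finite, and for $v \in U$ we have
\[
 \omega_v \ne 0 \iff N \ne 0 \iff v \in \Sigma.
\]
If $N = 0$, then $M$ is unramified at $v$. For a separable algebraic extension $F/K_v$, put
\[
 J(F) = \Ker\bigl(H^1(F, N) \to H^1(F, A)\bigr), \quad
 J'(F) = \Ker\bigl(H^1(F, M) \to H^1(F, A)\bigr).
\]

\begin{proposition}\label{p:JJ}
If $F \supset k_\infty$, then $J(F) \to J'(F)$ is surjective with finite kernel.
\end{proposition}

\begin{proof}
An element of $J'(F)$ is represented by an $M$-valued cocycle $\sigma \mapsto \sigma P - P$ with $P \in A(F^{\sep})$. Its reduction is a cocycle of the Galois group of the residue field, with values in $M/N$. This group has order prime to $p$, so the reduced cocycle is a coboundary in $M/N$. After changing $P$ by an element of $M$, the cocycle therefore takes values in $N$. The kernel of $H^1(F,N) \to H^1(F,M)$ is a quotient of $(M/N)(F)$ killed by $\# N$, so it is finite.
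\end{proof}

\begin{proposition}\label{p:count}
Let $F/K_v$ be finite and separable, and put $F_\infty = F k_\infty$.
\begin{enumerate}
\item We have $\# J(F) = \# N(F) \cdot \#(\omega_v \otimes \Order_F)$.
\item The module $J'(F_\infty)^\vee$ is finitely generated over $\Lambda(\Gal(F_\infty/F))$ and is killed by $\# N$. Its $\mu$-invariant is $\log_p \#(\omega_v \otimes \Order_F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is the usual volume computation. Let $f \colon \mathcal{A} \to \mathcal{A}' = \mathcal{A}/\mathcal{N}$ be the quotient map. It is \'etale over $K_v$, and $J(F) = \mathcal{A}'(F)/f\mathcal{A}(F)$. Give $\mathcal{A}(F)$ and $\mathcal{A}'(F)$ the Haar measures defined by generators of the invariant top-degree forms over $\Order_F$. The total volumes are equal, since the special fibers are isogenous. The map $f$ has kernel $N(F)$ and locally multiplies volumes by $|\det df|_F = \#(\omega_v \otimes \Order_F)^{-1}$. The formula follows.

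(2) Let $F_n$ be the $n$-th layer and put $\Gamma_n = \Gal(F_\infty/F_n)$. The map $H^1(F_n, N) \to H^1(F_\infty, N)^{\Gamma_n}$ is surjective, with kernel of order at most $\# N$. The map $H^1(F_n, A) \to H^1(F_\infty, A)$ is injective by Lang's theorem \cite[I, Proposition 3.8]{Mil06}. Hence $J(F_n) \to J(F_\infty)^{\Gamma_n}$ is surjective with bounded kernel. By (1),
\[
 \log_p \# J(F_\infty)^{\Gamma_n} = p^n \log_p \#(\omega_v \otimes \Order_F) + O(1).
\]
Nakayama's lemma and the structure theorem give the assertion for $J(F_\infty)$. Now apply Proposition \ref{p:JJ}.
\end{proof}

The next proof adapts the method of Coates--Greenberg \cite{CG96} for deeply ramified fields.

\begin{proposition}\label{p:deep}
Suppose that $N \ne 0$. If $F/K_v$ is a $p$-adic Lie extension with infinite inertia group, then $J(F)^{\Gal(F/K_v)}$ is infinite.
\end{proposition}

\begin{proof}
The kernel of the Frobenius twist $f^{(p^i)}$ has generic fiber isomorphic to $N$, and the determinant of its differential is $(\det df)^{p^i}$. The count above gives $\# H^1(K_v, N) \ge (\#\omega_v)^{p^i}$ for all $i$. So $H^1(K_v, N)$ is infinite. The restriction map to $H^1(F, N)$ has finite kernel. It is therefore enough to show that every class in $H^1(K_v, \widehat{A})$ vanishes over $F$.

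Choose coordinates on the formal group, and let $\ord$ be the valuation normalized on $K_v$. Represent the class by a cocycle $z$ of a finite Galois extension $K'/K_v$. All its coordinates have valuation at least some $\varepsilon > 0$. Choose $s_0 \ge 0$ with $\Gal(K'/K_v)^{s_0} = 1$ in the upper numbering. The different of a finite Galois extension $F_1/K_v$ has valuation
\[
 \int_{-1}^\infty \bigl(1 - 1/\#\Gal(F_1/K_v)^s\bigr)\, ds.
\]
Hence the different of $F_1K'/F_1$ has valuation at most $(s_0 + 1)/\#\Gal(F_1/K_v)^{s_0}$. A totally ramified $p$-adic Lie extension of a complete discrete valuation field with perfect residue field is arithmetically profinite \cite[1.2.2]{Win83}. Applying this over the completed maximal unramified extension, we see that $\Gal(F/K_v)^{s_0}$ is infinite. So for some $F_1 \subset F$ the different of $F_1K'/F_1$ has valuation less than $\varepsilon/3$. There is then an integral $t \in F_1K'$ with $\delta := \ord(\Tr_{F_1K'/F_1} t) < \varepsilon/3$.

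Suppose that a cocycle $z$ of $\Gal(F_1K'/F_1)$ has valuation at least $\eta \ge \varepsilon$. It is an additive cocycle modulo terms of valuation at least $2\eta$. Put $y = (\Tr t)^{-1}\sum_\tau \tau(t) z_\tau$, computed coordinatewise. Then $\ord y \ge \eta - \delta$, and $z_\sigma + \sigma y - y$ has valuation at least $2\eta - \delta$. So modifying $z$ by the coboundary of $y$ in the formal group gives a cocycle of valuation at least $2(\eta - \delta) \ge \eta + \varepsilon/3$. This process converges in the complete field $F_1K'$. Hence $z$ is a coboundary over $F_1$.
\end{proof}

\section{Fine Selmer groups over the unramified extension}\label{s:unr}

By the Hochschild--Serre spectral sequence, $H^1(L, M)$ is the subgroup of $H^1(L, A[p^\infty])$ consisting of the classes that vanish over $K^{\sep}$. The analogous statement holds over $L_w$. The following observation is from \cite[Propositions 2.1 and 3.1]{GRS24}.

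\begin{proposition}\label{p:sep}
For every separable algebraic extension $L/K$, we have $R^S(A/L) \subset H^1(L, M)$.
\end{proposition}

\begin{proof}
We may assume that $L/K$ is finite. For large $n$, a class in $R^S(A/L)$ is represented by an $A[p^n]$-torsor having an $L_w$-point for some $w \mid S$. The torsor is finite and $L_w/L$ is separable, so this point is defined over $K^{\sep}$.
\end{proof}

We will use that a proper curve over $\kbar$ has $p$-cohomological dimension at most one \cite[X, Section 5]{SGA4}. The same then holds over any subfield of $\kbar$ containing $k_\infty$. For $L \supset K_\infty$, a sum over the places of $L$ means the direct limit of the sums for the finite subextensions of $L/K_\infty$. If $L/K$ is Galois, the part above a place $v$ of $K$ is coinduced from a decomposition group. Put $R(A/L) = R^{S \cup \Sigma}(A/L)$.

\begin{proposition}\label{p:seq}
For every separable algebraic extension $L/K_\infty$, there are exact sequences
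\begin{gather}
 0 \to R(A/L) \to H^1(L, M) \to \bigoplus_w H^1(L_w, M) \to 0, \label{e:glob} \\
 0 \to R(A/L) \to R^S(A/L) \to \bigoplus_{w \mid \Sigma} J'(L_w) \to 0. \label{e:split}
\end{gather}
\end{proposition}

\begin{proof}
We may assume that $L/K_\infty$ is finite. Let $g \colon \Spec L \to X_L$ be the generic point of the corresponding proper curve. The residue fields of $X_L$ have Galois groups of order prime to $p$, so $H^0(X_L, R^1 g_* M) = \bigoplus_w H^1(L_w, M)$. Since $H^2(X_L, g_* M) = 0$, the Leray spectral sequence gives
\[
 0 \to H^1(X_L, g_* M) \to H^1(L, M) \to \bigoplus_w H^1(L_w, M) \to 0.
\]
By Proposition \ref{p:sep}, $R^S(A/L)$ is the inverse image of $\bigoplus_{w \nmid S} J'(L_w)$. By Proposition \ref{p:JJ}, the terms with $w \nmid \Sigma$ vanish. Applying this to $S \cup \Sigma$ gives $R(A/L) = H^1(X_L, g_* M)$, and both sequences follow.
\end{proof}

Let $\Order$ be the ring of integers of a finite extension of $\Q_p$, with maximal ideal $\mathfrak{m}$. For a lisse sheaf $W$ on a dense open $Z \subset X$, put
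\[
 \Lf(Z, W, T) = \prod_{x \in Z} \det(1 - T^{\deg x}\phi_x \mid W)^{-1}.
\]
If $W$ is a lisse sheaf of free $\Order$-modules, the theorem of Emerton--Kisin \cite{EK01} (Crew \cite{Cre87} in rank one) states that
\begin{equation}\label{e:EK}
 \Lf(Z, W, T) = \eta(T)\,
 \frac{\det(1 - T\phi \mid H^1_c(Z_{\kbar}, W) \otimes \Q)}{\det(1 - T\phi \mid H^0_c(Z_{\kbar}, W) \otimes \Q)}
\end{equation}
for some $\eta(T) \in 1 + \mathfrak{m}T\Order\langle T\rangle$. Here $\Order\langle T\rangle$ is the ring of power series whose coefficients tend to zero.

\begin{proof}[Proof of Theorem \ref{t:unr}]
The group $R(A/K_\infty)$ is of cofinite type by \cite[Theorem 1.1]{GRS24}. By Proposition \ref{p:count} (2), the dual of the last term of \eqref{e:split} is finitely generated, is killed by a power of $p$, and has $\mu$-invariant $\mu^S(A)$. It remains to find the characteristic ideal of $R(A/K_\infty)^\vee$.

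Let $Z = U \setminus \Sigma$, which is affine, and put $Q = T_p H^1(X_{\kbar}, g_* M) \otimes \Q_p$. The sequence for cohomology with compact support gives
\[
 0 \to V^{\Gal(K^{\sep}/K\kbar)} \to \bigoplus_{x \in (X \setminus Z)(\kbar)} V^{I_x} \to H^1_c(Z_{\kbar}, V) \to Q \to 0.
\]
Together with \eqref{e:EK}, it shows that $\Lf_A(T) = \eta(T)\det(1 - T\phi \mid Q)$. In particular $\Lf_A(T) \in \Z_p\langle T\rangle$. Now $R(A/K_\infty)$ is the part of $H^1(X_{\kbar}, g_* M)$ fixed by the prime-to-$p$ group $\Gal(\kbar/k_\infty)$. So the eigenvalues of $\gamma$ on $R(A/K_\infty)^\vee \otimes \Q_p$ are those eigenvalues $\beta$ of $\phi$ on $Q$ that are principal units. The factors $1 - \beta\gamma^{-1}$ for the other eigenvalues are units, and so is $\eta(\gamma^{-1})$. Hence $\Lf_A(\gamma^{-1})$ generates the characteristic ideal of $R(A/K_\infty)^\vee$.
\end{proof}

\section{\texorpdfstring{$p$-adic Lie extensions containing $K_\infty$}{p-adic Lie extensions containing the unramified one}}\label{s:lie}

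We recall some facts for a torsion-free pro-$p$ $p$-adic Lie group $\Delta$. If $D$ is a cofinitely generated $\Lambda(\Delta)$-module, its cohomology groups are of cofinite type, and
\begin{equation}\label{e:how}
 \corank_{\Lambda(\Delta)} D = \sum_i (-1)^i \corank_{\Z_p} H^i(\Delta, D)
\end{equation}
by \cite[Theorem 1.1]{How02}. The $\mu$-invariant is additive on torsion modules and is preserved by induction from a closed subgroup. If $G$ is such a group and $G/H \cong \Z_p$, then a $\Lambda(G)$-module that is finitely generated over $\Lambda(H)$ is torsion with $\mu = 0$ \cite{How02}. It is pseudo-null if and only if it is $\Lambda(H)$-torsion, by a theorem of Venjakob (see \cite[Lemma 3.1]{HS05}).

\begin{proposition}\label{p:rank}
In Theorem \ref{t:lie}, assume that $G$ is torsion-free pro-$p$. If \textup{(b)} holds, then $R(A/L)^\vee$ is finitely generated over $\Lambda(H)$, and its rank is \eqref{e:rank} when $H \ne 1$. If \textup{(b)} fails, then $R(A/L)^\vee$ is not finitely generated over $\Lambda(G)$.
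\end{proposition}

\begin{proof}
Let $F'/F$ be a Galois extension of fields with group $\Delta$, both separable over $K$. Fields of characteristic $p$ have $p$-cohomological dimension at most one. So, by the Hochschild--Serre spectral sequence, the cone of
\[
 H^1(F, M) \to R\Gamma(\Delta, H^1(F', M))
\]
has cohomology $H^{i+2}(\Delta, M(F'))$ in each degree $i \ge -1$.

For each place $u$ of $K_\infty$, choose a place $w$ of $L$ above it, with decomposition group $H_u \subset H$. This is also the inertia group, since the residue field at $u$ has no $p$-extension. Let $C^{-1}$ and $C^0$ be the kernel and cokernel of $R(A/K_\infty) \to R(A/L)^H$, and put $C^i = H^i(H, R(A/L))$ for $i \ge 1$. Compare \eqref{e:glob} for $K_\infty$ with the $H$-cochains of \eqref{e:glob} for $L$. Taking cones and using Shapiro's lemma, we obtain a $\Gamma$-equivariant long exact sequence
\begin{equation}\label{e:long}
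 \cdots \to C^i \to H^{i+2}(H, M(L)) \to \bigoplus_u H^{i+2}(H_u, M(L_w)) \to C^{i+1} \to \cdots
\end{equation}
that begins with $0 \to C^{-1}$. A summand vanishes unless $H_u \ne 1$ and $A(L_w)[p] \ne 0$.

If (b) holds, only finitely many $u$ contribute, so all terms are of cofinite type. Hence $R(A/L)^H$ is of cofinite type, and Nakayama's lemma gives finite generation over $\Lambda(H)$. If $\Delta \ne 1$ and $D$ is of cofinite type, the left side of \eqref{e:how} is zero. Thus the alternating sum over $i \ge 1$ equals $-\corank_{\Z_p} D^\Delta$. Taking Euler characteristics in \eqref{e:long} gives, for $H \ne 1$,
\[
 \corank_{\Lambda(H)} R(A/L) - \lambda(A) = \sum_{i \ge -1} (-1)^i \corank_{\Z_p} C^i
 = -r(K_\infty) + \sum_{H_u \ne 1} r(K_{\infty,u}).
\]

Suppose that (b) fails. At almost all places $M$ is unramified, and then $H^1(H_u, M(L_w)) = \Hom(H_u, M(L_w))$. This is non-zero if both $H_u$ and $M(L_w)$ are non-trivial. Grouping the places $u$ according to the place of $K$ below them, we see that $\bigoplus_u H^1(H_u, M(L_w))$ is an infinite direct sum of non-zero $\Gamma$-modules. So it is not artinian over $\Lambda(\Gamma)$. It maps to $C^0$ with kernel of cofinite type, so $R(A/L)^H$ is not artinian either. Hence $R(A/L)$ is not cofinitely generated over $\Lambda(G)$.
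\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lie}]
Replacing $K$ by a finite subextension $K'$ changes neither $\mathcal{R}$ nor the conditions (a) and (b). It multiplies $\mu^S(A)$ by $[K':K]$, because $\omega_v$ commutes with base change. So we may assume that $G$ is torsion-free pro-$p$. The dual of \eqref{e:split} is
\[
 0 \to \bigoplus_{v \in \Sigma} \Lambda(G) \mathbin{\widehat{\otimes}}_{\Lambda(G_w)} J'(L_w)^\vee \to \mathcal{R} \to R(A/L)^\vee \to 0,
\]
where $G_w$ is the decomposition group of a chosen place $w \mid v$. The first term is killed by a power of $p$. Since $\Lambda(G)$ is noetherian, $\mathcal{R}$ is finitely generated if and only if both outer terms are.

If $v \in \Sigma$ has infinite inertia group, its summand has infinite $G$-coinvariants by Propositions \ref{p:JJ} and \ref{p:deep}. It is therefore not finitely generated. Otherwise $L_w = K_v k_\infty$, and Proposition \ref{p:count} (2) shows that the summand is finitely generated with $\mu$-invariant $\log_p \#\omega_v > 0$. All the assertions now follow from Proposition \ref{p:rank} and the facts recalled above.
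\end{proof}

\begin{proof}[Proof of Corollary \ref{c:B}]
Assume (1). Then $R^S(A/L)^\vee = R(A/L)^\vee$ is killed by a power of $p$ by Proposition \ref{p:sep}. It is finitely generated over $\Lambda(H)$ by Proposition \ref{p:rank}, applied to an open subgroup of $G$. So it is pseudo-null, which is (2). Clearly (2) implies (3).

Suppose that $M$ is infinite, so that $V \ne 0$. Choose $m \ge 2$ places $v_i \in U$ that split completely in $K(M[p])$. The Galois group of $K_{v_i}$ acts on $M$ through an unramified pro-$p$ quotient. Hence $r(K_{\infty,u}) = \dim V$ for $u \mid v_i$. Choose $f \in K$ with a simple pole at each $v_i$. By Artin--Schreier--Witt theory, the Witt vector $(f, 0, 0, \dots)$ defines a $\Z_p$-extension that is unramified outside the poles of $f$ and totally ramified at each $v_i$. For its compositum $L$ with $K_\infty$, the number \eqref{e:rank} is at least $(m-1)\dim V > 0$. So (3) fails.
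\end{proof}

\section{A criterion for positive rank}\label{s:crit}

\begin{proposition}\label{p:crit}
Assume that $A$ has good reduction everywhere. Let $Z \subset X$ be a dense open subscheme, $W$ a lisse $\Order$-sheaf on $Z$ whose generic fiber is a submodule of $T_pM \otimes \Order$, and $\kappa \colon \pi_1(Z) \to 1 + p^2\Order$ a non-trivial continuous character. Let $L_\kappa/K$ be the extension cut out by $\kappa$. Suppose that $\Lf(Z, W \otimes \kappa^j, T)$ vanishes at $T = 1$ for infinitely many integers $j$. Then $R^S(A/L)^\vee$ has positive rank for every $S$ and every $\Z_p$-extension $L/K$ contained in $L_\kappa$.
\end{proposition}

Such an $L$ exists, because $\Gamma_\kappa = \Gal(L_\kappa/K)$ is a non-zero free $\Z_p$-module.

\begin{proof}
Enlarging $S$ makes $R^S(A/L)$ smaller. So we may assume that $U \subset Z$ and $\Sigma = \emptyset$. Then $M_\Order = M \otimes_{\Z_p} \Order$ is unramified on the affine curve $U$. For $L' \subset L_\kappa$, let $C(L')$ be the direct limit of the groups $H^1_c(-, M_\Order)$ over the finite covers of $U$ inside $L'$. Since $H^0_c$ vanishes, $H^1_c$ is left exact on locally constant sheaves and satisfies Galois descent. Therefore
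\begin{gather*}
 C(L') = C(L_\kappa)^{\Gal(L_\kappa/L')}, \\
 (C(L_\kappa) \otimes \kappa^j)^{\Gamma_\kappa} = H^1_c(U, M_\Order \otimes \kappa^j) = H^1_c(U_{\kbar}, M_\Order \otimes \kappa^j)^{\phi = 1}.
\end{gather*}
The group $C(K)$ is of cofinite type, so $C(L_\kappa)^\vee$ is finitely generated over $\Order[[\Gamma_\kappa]]$.

Let $j$ be one of the given integers. By \eqref{e:EK}, $\phi$ has the eigenvalue $1$ on $H^1_c(Z_{\kbar}, W \otimes \kappa^j) \otimes \Q$. This space is a quotient of $H^1_c(U_{\kbar}, W \otimes \kappa^j) \otimes \Q$, which embeds in $H^1_c(U_{\kbar}, V \otimes \kappa^j)$. Hence the $\kappa^{-j}$-eigenspace of $C(L_\kappa)$ has positive corank.

Suppose that $\theta \in \Order[[\Gamma_\kappa]]$ annihilates $C(L_\kappa)$, and regard $\theta$ as a measure. The function
\[
 s \mapsto \int \kappa^{s}\, d\theta = \sum_{i \ge 0} \frac{s^i}{i!} \int (\log\kappa)^i\, d\theta
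\]
is given by a power series converging on the closed unit disc. It vanishes at the infinitely many points $s = -j$, so all its coefficients vanish. The map $\log\kappa$ embeds $\Gamma_\kappa$ in $\Order$. Polynomials are dense in the continuous functions on a compact subset of a non-archimedean field \cite{Kap50}, so $\theta = 0$. Thus $C(L_\kappa)^\vee$ is supported on the whole spectrum of $\Order[[\Gamma_\kappa]]$. Its base change $C(L)^\vee$ to $\Order[[\Gal(L/K)]]$ also has full support, and so has positive rank.

A class in $C(L)$ gives a class in $H^1(L, M_\Order)$ that is trivial above $S$ and unramified elsewhere. By Lang's theorem we obtain a map $C(L) \to R^S(A/L) \otimes \Order$. Its kernel is a quotient of $\bigoplus_{w \mid S} M_\Order(L_w)$. The part of this sum above $v$ is of cofinite type if $v$ is finitely decomposed in $L$. If $v$ splits completely, it is killed by a power of $p$, by Proposition \ref{p:finite}. So the kernel is cotorsion, and the result follows.
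\end{proof}

\section{Shimura curves and forms with complex multiplication}\label{s:shim}

Fix an odd prime $\ell \ne p$ and isomorphisms $\overline{\Q}_\ell \cong \C \cong \overline{\Q}_p$. A complex embedding of a number field then induces a prime above $p$. Write $x \approx y$ if $x/y$ is a root of unity. In this section we fix the following data:
\begin{itemize}
\item a CM field $E$ with maximal totally real subfield $F \ne \Q$;
\item a prime $\fP \ne \overline{\fP}$ of $E$ above $p$, lying over the prime $\fp$ of $F$;
\item a CM type $\Phi$ of $E$ containing the set $\Phi_0$ of all embeddings that induce $\fP$;
\item an element $\sigma_1 \in \Phi_0$ and a number $\epsilon \in \{0, 1\}$.
\end{itemize}
Put $\Phi_1 = \Phi \setminus \Phi_0$, $q = N\fp$ and $n = [F_\fp : \Q_p] = \#\Phi_0$. Normalize the $p$-adic valuation by $\ord q = 1$. Let $h$ be the class number of $E$ and write $\overline{\fP}^h = (\varpi)$. For $\sigma \in \Phi$, choose $\beta_\sigma$ with $\beta_\sigma^{2h} = \sigma(\varpi/\overline{\varpi})$, and put
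\begin{equation}\label{e:ab}
 b = \prod_{\sigma \in \Phi_0} \beta_\sigma, \qquad
 a = q^{1/2}\, b \prod_{\sigma \in \Phi_1} \beta_\sigma^{1 + \epsilon}.
\end{equation}
We have $\ord\beta_\sigma = -1/(2n)$ for $\sigma \in \Phi_0$ and $\ord\beta_\sigma = 0$ for $\sigma \in \Phi_1$. So $\ord b = -1/2$ and $\ord a = 0$.

Choose a prime $v_0 \nmid p\ell$ of $F$ that is unramified over $\Q$ and inert in $E$. Let $B/F$ be the quaternion algebra ramified at the real places other than $\sigma_1|_F$, and also at $v_0$ if $[F:\Q]$ is even. Let $\nu$ be its reduced norm and $B^1$ the kernel of $\nu$. Take a level $\mathcal{K} = \mathrm{GL}_2(\Order_{F,\fp}) \times \mathcal{K}^\fp$, where $\mathcal{K}^\fp$ is a sufficiently small product whose component $\mathcal{K}_\ell$ is pro-$\ell$. By \cite[Section 6]{Car86a}, the Shimura curve $\mathrm{Sh}/F$ of level $\mathcal{K}$ has a proper smooth model over $\Order_{F,\fp}$, and shrinking $\mathcal{K}^\fp$ gives finite \'etale covers of this model.

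For $g \in \mathcal{K}_\ell$, the element $\nu(g)$ has a canonical square root. The homomorphism $g \mapsto g\,\nu(g)^{-1/2}$ takes values in $B^1$ and is trivial on the center. Composing it with the standard representation at $\sigma|_F$ gives a lisse $\overline{\Q}_\ell$-sheaf $\cS_\sigma$ on the model, of rank two and trivial determinant. It depends only on $\sigma|_F$.

On a geometric component of $\mathrm{Sh}$, the monodromy of $(\cS_\sigma)_{\sigma \in \Phi}$ contains an arithmetic subgroup of $B^1$. So it is Zariski dense in $\prod_\Phi \mathrm{SL}_2$. Specialization of fundamental groups is surjective, so the same holds on every geometric component of the special fiber, and on its finite covers. In particular $\cS_\sigma$ is pure of weight zero there \cite{Laf02}. Put
\[
 \mathcal{G} = \bigotimes_{\sigma \in \Phi_1} \Sym^\epsilon \cS_\sigma, \qquad
 \mathcal{H}_j = \mathcal{G} \otimes \bigotimes_{\sigma \in \Phi_0} \Sym^j \cS_\sigma \quad (j \ge 1).
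\]
Let $Y$ be a geometric component of the special fiber, regarded as a curve over a finite extension of $\F_q$. For a closed point $y$ of $Y$, or of a finite cover of $Y$, put $d(y) = [k(y) : \F_q]$. Write the eigenvalues of $\phi_y$ on $\cS_\sigma$ as $\xi_{\sigma,y}^{\pm 1}$, with $\ord\xi_{\sigma,y} \le 0$.

\begin{proposition}\label{p:kappa}\mbox{}
\begin{enumerate}
\item For all $y \in Y$, we have $\ord\xi_{\sigma,y} = 0$ if $\sigma \in \Phi_1$, and $\ord\xi_{\sigma,y} \ge -d(y)/(2n)$ if $\sigma \in \Phi_0$. The points at which equality holds for all $\sigma \in \Phi_0$ form a dense open subscheme $Y^0$.
\item For a suitable $\Order$, there is a continuous character $\kappa \colon \pi_1(Y^0) \to \Order^\times$ of infinite order such that $\kappa(\phi_y) = b^{-d(y)}\prod_{\sigma \in \Phi_0}\xi_{\sigma,y}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first look at special points. Let $E_0' \subset \C$ be one of the infinitely many imaginary quadratic fields in which $p$ splits and the rational prime below $v_0$ ramifies. Then $E' = F \otimes E_0'$ embeds in $B$. Each geometric component of $\mathrm{Sh}$ contains a point with complex multiplication by $E'$. Let $y \in Y$ be the reduction of such a point, and let $\fP'$ be a prime of $E'$ above $\fp$. For sufficiently divisible $i$, we have $\fP'^i = (x)$ with $x$ as close to $1$ as we like at the primes where $\mathcal{K}$ requires it. By the reciprocity law that defines the canonical model, the $i$-th power of Frobenius then fixes the point. It acts on the $\ell$-power level structures through a conjugate of $x^{\pm 1}$ or of $\overline{x}^{\pm 1}$. Hence
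\begin{equation}\label{e:cm}
 \xi_{\sigma,y}^{2i} = \sigma'(x/\overline{x})^{\pm d(y)},
\end{equation}
where $\sigma'$ extends $\sigma|_F$ to $E'$. So $\ord\xi_{\sigma,y}$ equals $-d(y)/(2n)$ for $\sigma \in \Phi_0$ and $0$ for $\sigma \in \Phi_1$. Moreover, every positive power of $\xi_{\sigma_1,y}^{2i}$ generates $\sigma_1(F)E_0'$ over $\sigma_1(F)$. As $E_0'$ varies, we therefore obtain infinitely many distinct points $y$.

The sheaf $\cS_\sigma$ is irreducible with trivial determinant. By Abe's theorem \cite[Theorem 4.4.1]{Abe18}, there is an $F$-isocrystal on $Y$ with coefficients in $\overline{\Q}_p$ and the same Frobenius eigenvalues. Its Newton polygon is constant on a dense open set, and elsewhere lies above the generic polygon \cite[Section 3]{Ked22}. The special points determine the generic polygon. This proves (1).

Over $Y^0$, the $F$-isocrystal for $\sigma \in \Phi_0$ has a slope filtration \cite[Section 4]{Ked22}. Its first step has rank one and Frobenius eigenvalues $\xi_{\sigma,y}$. The tensor product of these first steps, twisted by the constant $b^{-1}$, is unit-root. It therefore corresponds to a character $\kappa$ with the stated values \cite[Section 3]{Ked22}.

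Finally, take $E_0'$ not contained in the Galois closure of $E$. Some automorphism of $\overline{\Q}$ is trivial on this closure and non-trivial on $E_0'$. It fixes a power of $b$ and, by \eqref{e:cm}, inverts a power of $\prod_{\Phi_0}\xi_{\sigma,y}$. Since $b$ is not a root of unity, $\kappa(\phi_y)$ is not one either.
\end{proof}

\begin{proposition}\label{p:eigen}
We can choose $\mathcal{K}$, $Y$ and a finite field of definition $k_Y$ of $Y$ such that $(ab^j)^{[k_Y:\F_q]}$ is an eigenvalue of $\phi$ on $H^1(Y_{\kbar}, \mathcal{H}_j)$ for infinitely many $j \ge 1$.
\end{proposition}

\begin{proof}
There is a unitary Hecke character $\psi$ of $E$, of conductor $\mathfrak{f}$ prime to $p$, such that
\[
 \psi((x)) = \prod_{\sigma \in \Phi} (\sigma x/|\sigma x|)^{1 + \epsilon} \quad \text{for } x \equiv 1 \bmod \mathfrak{f},
\]
and whose component at $v_0$ is not invariant under complex conjugation. Indeed, by Chevalley's theorem on congruence subgroups of unit groups, the obstruction coming from units disappears if we allow ramification at auxiliary primes.

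Let $e$ be the number of roots of unity in $E$ and put $m = 2he$. For an ideal $\mathfrak{a}$ with $\mathfrak{a}^h = (x)$, put $\chi(\mathfrak{a}) = \prod_{\sigma \in \Phi_0}\sigma(x/\overline{x})^e$. This is well defined. It is an everywhere unramified unitary Hecke character that is trivial on ideals of $F$, and $\chi(\overline{\fP}) = b^m$.

For $t \ge 1$, put $j = \epsilon + mt$, and let $\pi_j$ be the automorphic induction of $\psi\chi^t$ to $\mathrm{GL}_2/F$. It is cuspidal, of weight $j + 2$ at the places in $\Phi_0$ and of weight $\epsilon + 2$ at those in $\Phi_1$. All these weights have the same parity. It is unramified at $\fp$ and supercuspidal at $v_0$. Its conductor, its component at $v_0$ and its central character do not depend on $t$, and the central character has finite order. So the Jacquet--Langlands transfers of the $\pi_j$ to $B^\times$ exist and have non-zero vectors fixed by a common $\mathcal{K}$. The Satake parameters of $\pi_j$ at $\fp$ are $\psi\chi^t(\fP)$ and $\psi\chi^t(\overline{\fP})$. By \eqref{e:ab},
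\[
 q^{1/2}\psi\chi^t(\overline{\fP}) = \zeta\, a b^j
\]
for a root of unity $\zeta$ independent of $t$.

We now use Carayol's theorem \cite[Section 2, Th\'eor\`eme (B)]{Car86b}; see also \cite[Sections 2 and 3]{Sai09}. It says that the two-dimensional Galois representation of $\pi_j$ occurs in $H^1(\mathrm{Sh}_{\overline{F}}, -)$ with coefficients in the automorphic sheaf of the same weight. It also says that the Frobenius eigenvalues at $\fp$ are the suitably normalized Satake parameters.

Up to a Tate twist, the automorphic sheaf is $\mathcal{H}_j$ tensored with the rank one sheaf given by $N_{F/\Q}(\nu)^{\epsilon/2}$. The latter is geometrically constant on each component. The computation at special points above shows that its Frobenius eigenvalue over $\F_q$ is $\approx q^{\pm\epsilon/2}$. The possible normalizations of the Satake parameters differ by a power of $q^{1/2}$ and by values of the central character. The power of $q^{1/2}$ is determined by the fact that $H^1$ of $\mathcal{H}_j$ is pure of weight one.

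By proper smooth base change, Frobenius therefore has an eigenvalue $\approx ab^j$ on $H^1$ of the geometric special fiber with coefficients in $\mathcal{H}_j$. The root of unity involved has order bounded independently of $j$. Extend $\F_q$ so that these roots of unity disappear and all geometric components are defined. One component then works for infinitely many $j$.
\end{proof}

Fix $\mathcal{K}$ and $Y$ as in Proposition \ref{p:eigen}.

\begin{proposition}\label{p:zero}
Suppose that $k \supset k_Y$ and that $X \to Y$ is a finite morphism over $k_Y$. Let $Z$ be the inverse image of $Y^0$. Let $W$ be a lisse $\Order$-sheaf on $Z$ whose Frobenius eigenvalues at each $x \in Z$ are $a^{-d(x)}$ times those of $\mathcal{G}$. Then $\Lf(Z, W \otimes \kappa^j, T)$ vanishes at $T = 1$ for infinitely many $j$.
\end{proposition}

\begin{proof}
Take $j$ as in Proposition \ref{p:eigen}. The trace map shows that $H^1(Y_{\kbar}, \mathcal{H}_j)$ injects into $H^1(X_{\kbar}, \mathcal{H}_j)$. The sheaf $\mathcal{H}_j$ is geometrically irreducible and non-trivial on $X$, so it has no $H^0$ or $H^2$. By the trace formula,
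\[
 P(T) = \Lf\bigl(X, \mathcal{H}_j, (ab^j)^{-[k:\F_q]}T\bigr)
\]
is a polynomial vanishing at $T = 1$. The eigenvalues in its Euler factor at $x$ are the numbers
\[
 a^{-d(x)}\,\xi \cdot b^{-jd(x)}\prod_{\sigma \in \Phi_0}\xi_{\sigma,x}^{i_\sigma},
\]
where $\xi$ is an eigenvalue of $\mathcal{G}$ and $i_\sigma \in \{j, j-2, \dots, -j\}$. We apply Proposition \ref{p:kappa}. For $x \in Z$, the numbers with all $i_\sigma = j$ are the eigenvalues of $W \otimes \kappa^j$, and the others have valuation at least $d(x)/n$. For the finitely many $x \notin Z$, all of them have positive valuation. So $P(T)/\Lf(Z, W \otimes \kappa^j, T)$ is a product that converges on the closed unit disc to a function without zeros. The result follows.
\end{proof}

\section{Fine Selmer groups of positive rank}\label{s:wl}

We will find $X \to Y$, an abelian variety $A$ with good reduction everywhere on $X$, and a sheaf $W \subset T_pM \otimes \Order$ satisfying the hypothesis of Proposition \ref{p:zero}. These properties persist under finite separable extensions of $K$, so we may also arrange that $\kappa \equiv 1 \bmod p^2$ on $\pi_1(Z)$. The character $\kappa$ remains non-trivial, since it has infinite order. Proposition \ref{p:crit} then gives the required $\Z_p$-extension, which is unramified on $Z$.

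\begin{proof}[Proof of Theorem \ref{t:wl} (1)]
Homomorphisms between abelian varieties over $K^{\sep}$ are the same as over $\overline{K}$. So, after a finite separable extension, there are an abelian variety $A_0/k$ of positive $p$-rank and homomorphisms $A_0 \times_k K \to A \to A_0 \times_k K$ whose composite is a non-zero integer. This integer kills the kernel of $R^S(A_0/L) \to R^S(A/L)$. We may therefore assume that $A = A_0 \times_k K$.

Let $\alpha \in \C$ be a Frobenius eigenvalue of $A_0$ that is a $p$-adic unit. Let $E \subset \C$ be the CM field generated by the conjugates of $\alpha$ and the roots of unity of order $(\# k)^2 - 1$. Let $\fP$ be the prime induced by this inclusion. Since $\alpha$ is a unit at $\fP$ and $\overline{\alpha}$ is not, we have $\fP \ne \overline{\fP}$. The residue field of $\fp$ contains the quadratic extension of $k$, so $F \ne \Q$. Extend $k$ to this residue field and replace $\alpha$ by the corresponding power, so that $\alpha\overline{\alpha} = q$.

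The primes of $E$ above $p$ come in pairs $\fR \ne \overline{\fR}$. Their exponents in $(\alpha)$ satisfy $\ord_\fR\alpha + \ord_{\overline{\fR}}\alpha = n$. Exactly $n$ elements of $\Gal(E/\Q)$ send $\overline{\fP}$ to $\fR$. For each pair, select $\ord_\fR\alpha$ of these elements, together with the complex conjugates of the remaining ones. This defines a CM type $\Phi$ with
\[
 (\alpha) = \prod_{\sigma \in \Phi}\sigma\overline{\fP}.
\]
No $\sigma \in \Phi$ sends $\overline{\fP}$ to $\fP$, so $\Phi \supset \Phi_0$. Take $\epsilon = 0$. Then \eqref{e:ab} gives $a^h \approx \prod_\Phi\sigma(\varpi)$. This element generates $(\alpha^h)$, and all its complex absolute values are $q^{h/2}$. By Kronecker's theorem, $a \approx \alpha$.

Both $K$ and the function field of $Y$ are finite separable extensions of a rational function field. So we may replace $K$ by a finite separable extension that is finite over the function field of $Y$. We may also enlarge $k$ so that $a^{[k:\F_q]} = \alpha^{[k:\F_q]}$. For suitable $\Order$, the module $T_pM \otimes \Order$ contains a line $W$ on which $\phi_x$ acts by $\alpha^{-d(x)}$. Since $\mathcal{G}$ is trivial, $W$ has the required property.
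\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wl} (2)]
Let $F$ be a totally real cubic field in which $p$ is the product of a prime $\fp$ of degree $2$ and a prime of degree $1$. Such a field exists by weak approximation on cubic polynomials. Let $E_0 \subset \C$ be an imaginary quadratic field in which $p$ splits, and put $E = F \otimes E_0$. Let $\sigma_1, \sigma_2, \sigma_3$ be the embeddings of $E$ over $E_0$. Number them so that $\sigma_1$ and $\sigma_2$ induce a prime $\fP$ above $\fp$, and $\sigma_3$ induces a prime $\fQ$ of degree $1$. Then $(p) = \fP\fQ\overline{\fP}\,\overline{\fQ}$ and $q = p^2$. Take $\Phi = \{\sigma_1, \sigma_2, \overline{\sigma}_3\}$ and $\epsilon = 1$, so that $\mathcal{G} = \cS_{\sigma_3}$. With $\theta = \varpi/\overline{\varpi}$, formula \eqref{e:ab} gives
\begin{equation}\label{e:a}
 a^{2h} = \sigma_3(\delta), \qquad \delta = q^h N_{E/E_0}(\theta)\,\theta^{-3}, \qquad
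 (\delta) = \bigl(\fP^3\,\overline{\fP}\,\overline{\fQ}^4\bigr)^h.
\end{equation}
All complex absolute values of $\delta$ are $q^h$.

We first construct the abelian variety in characteristic zero. Let $C$ be the geometric component of $\mathrm{Sh}$ that reduces to $Y$. Since $E$ embeds in $B$, the group $B^1$ is the special unitary group of a hermitian plane over $E$. This plane has signature $(1,1)$ at $\sigma_1$ and is definite at the other two places. The signs at those two places can be prescribed by scaling the form.

The associated Shimura curve of PEL type (see \cite[Sections 4--6]{Del71}) gives an abelian scheme of dimension $6$ with $\Order_E$-action over a finite \'etale cover $C'$ of $C$, having the following properties. Its Lie algebra has type
\[
 \sigma_1 + \overline{\sigma}_1 + 2\sigma_2 + 2\overline{\sigma}_3,
\]
and for each embedding $\sigma$ of $E$, the $\sigma$-part of its relative $H^1$ is geometrically isomorphic to $\cS_\sigma$. Finite maps between curves of genus at least two are rigid, so all of this is defined over a number field $F' \subset \C$. By Schur's lemma, the $\sigma$-part of $H^1$ is $\cS_\sigma \otimes c_\sigma$ for a character $c_\sigma$ of $\Gal(\overline{\Q}/F')$.

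Next we reduce modulo the prime of $F'$ induced by $F' \subset \C$. Enlarge $F'$ so that $C'$ has a rational point whose fiber is semistable at this prime. Inertia acts unipotently on $H^1$ of the fiber. It acts trivially on the stalk of $\cS_\sigma$, which extends to the proper model. So each $c_\sigma$ is unramified.

Extend the discrete valuation of $F'(C)$ defined by $Y$ to $F'(C')$. Its residue field $K$ is finite over the function field of $Y$, and so defines $X \to Y$. By the N\'eron--Ogg--Shafarevich criterion \cite[7.4, Theorem 5]{BLR90}, the abelian scheme reduces to an abelian variety $A/K$ with
\[
 H^1(A_{K^{\sep}}, \overline{\Q}_\ell) = \bigoplus_\sigma \cS_\sigma \otimes c_\sigma.
\]
The same criterion shows that $A$ has good reduction everywhere on $X$. No open subgroup of the geometric fundamental group has non-zero invariants in $H^1$, so $A$ has no non-zero isotrivial factor.

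By the type of the Lie algebra, the $p$-divisible groups $A[\fR^\infty]$ for $\fR = \fP, \overline{\fP}, \fQ, \overline{\fQ}$ have dimensions $3, 1, 0, 2$. In particular $A[\fQ^\infty]$ is \'etale of height two. Let $W \subset T_pM$ be its Tate module.

For a closed point $x \in X$, let $\pi_x$ be the Frobenius endomorphism of the fiber. Its $E$-linear characteristic polynomial has coefficients in $E$, and is the same on the $\ell$-adic Tate module and on the $p$-divisible group. Let $\delta_x \in E$ be its constant term, so that $\sigma_3(\delta_x) = c_{\sigma_3}(\phi_x)^2$. The degree of $\pi_x$ on $A[\fR^\infty]$ equals both $(\# k(x))^{\dim A[\fR^\infty]}$ and $(N\fR)^{\ord_\fR\delta_x}$. Hence
\[
 (\delta_x) = \bigl(\fP^3\,\overline{\fP}\,\overline{\fQ}^4\bigr)^{d(x)}.
\]
All complex absolute values of $\delta_x$ are $q^{d(x)}$. Comparison with \eqref{e:a} gives $c_{\sigma_3}(\phi_x) \approx a^{d(x)}$. The character $c_{\sigma_3}$ comes from the constant field, so after extending $k$ we have equality for all $x$.

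The arithmetic Frobenius acts on $W$ as $\pi_x$, with eigenvalues $a^{d(x)}\xi_{\sigma_3,x}^{\pm 1}$. So $\phi_x$ has eigenvalues $a^{-d(x)}\xi_{\sigma_3,x}^{\pm 1}$ on $W$, as required.
\end{proof}

\section{Two examples}

\begin{example}
Let $A'$ be an elliptic curve with $j(A') \notin K^p$, and let $A = A'^{(p^i)}$. A separable point of order $p^s$ on $A$ forces $j(A) \in K^{p^s}$. Hence $M$ is the kernel of the iterated Verschiebung $A \to A'$. The differential of this isogeny is the $(1 + p + \dots + p^{i-1})$-th power of the Hasse invariant $\mathrm{Ha}$ of $A'$. We have $V = 0$ and $\Lf_A = 1$, so the characteristic ideal of $R^S(A/K_\infty)^\vee$ is $(p^\mu)$ with
\[
 \mu = \frac{p^i - 1}{p - 1}\sum_{v \in U}\ord_v(\mathrm{Ha})\,[k(v) : \F_p].
\]
In \cite[Example 6.1]{GRS24}, we have $p = 3$, $i = 1$ and $A' \colon y^2 = x^3 + tx^2 - x$, and $S$ is the set of bad places. Here $\mathrm{Ha} = t$, so $\mu = [k : \F_3]$.
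\end{example}

\begin{example}
Let $K = k(t)$, and let $A$ be a constant ordinary elliptic curve with $A(k)[p] \ne 0$. Then $\Sigma = \emptyset$ and $\lambda(A) = 0$, and $r = 1$ over $K_\infty$ and all its completions. Let $L \supsetneq K_\infty$ be a torsion-free pro-$p$ $p$-adic Lie extension of $K$ in which exactly $s$ places of $K_\infty$ ramify. By Theorem \ref{t:lie}, the module $R^S(A/L)^\vee$ is finitely generated if and only if $s$ is finite. In that case its $\Lambda(H)$-rank is $s - 1$. So it is pseudo-null exactly when a single place of $K_\infty$ ramifies in $L$.
\end{example}

\end{document}
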